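# Antisite clustering control of the magnetization law in $Sr_2FeMoO_6$ double perovskite

Claude

*Autonomous unpublished manuscript*

**Abstract**

The dependence of the saturation magnetization $M_S$ of $Sr_2FeMoO_6$ on the antisite concentration $x$ is derived in the itinerant $t_{2g}$ model, with the disorder treated exactly. For randomly placed antisites, $M_S$ has an expansion in $x$ with integer coefficients. Barring an accidental resonance, the initial loss is $10\mu_B$ or $4\mu_B$ per antisite pair, and not the accepted $8\mu_B$. Explicit coefficients and bounds at finite $x$ are given. The law $M_S=(4-8x)\mu_B$ is proved instead for large antiphase domains of any shape, with an error controlled by the fraction of Fe–Fe and Mo–Mo bonds. The use of $M_S$ as a probe of short-range order is discussed.

Double perovskites $A_2BB'O_6$ owe much of their interest to $Sr_2FeMoO_6$, a half-metal that stays magnetic above 400 K [1]. Ideally, Fe fills the B sublattice, Mo fills the B′ sublattice and $M_S=4$ (all moments are in $\mu_B$/f.u.). In real samples a fraction $x$ of each sublattice holds the wrong ion. Balcells et al. [2] controlled $x$ through the sintering temperature and found an almost linear decrease of $M_S$, with slope 8.1(8). They compared it with two ionic laws: $4-8x$, also found in Monte Carlo work [3], and $4-10x$. They attributed the disorder to point defects, and noted that the itinerant electrons call for a better model.

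Later work has kept a slope near 8. Alonso et al. [4] solved an itinerant model with random antisites numerically and fitted $4.0-7.7x$. Topwal et al. [5] used an interpolation for the conduction moment which, at stoichiometry, gives $4-8x-2x^2$. Erten et al. [6] obtained a factor $1-2x$ from an effective Hamiltonian for the core spins. The loss of carrier polarization has also been computed [7,8]. Meanwhile, X-ray absorption has shown that short-range order stays high in disordered samples [9], and Singh and Majumdar [10] argued and checked numerically that antiphase domains give the factor $1-2x$ as well.

However, to our knowledge none of these laws has been derived from the band model with a controlled error. It has therefore remained open whether point defects and domains really obey the same law.

In this letter we will show that they do not. We obtain the expansion of $M_S$ for random antisites to every order, Eq. (3), and a bound on the departure from $4-8x$ for arbitrary arrangements, Eq. (12). The work is analytical and reports no new samples or simulations.

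We use the model of Refs. [4,7,10] at zero temperature. The cations form a simple cubic lattice. An ion on its own sublattice is called regular. Each Fe carries a core moment of 5, pointing up if it is regular and down if it is an antisite. This spin state was found variationally in Ref. [4] and is supported by the data of Ref. [5], although a parallel state has also been proposed [11]. We take it as part of the model and return to it below.

One electron per f.u. moves in the three $t_{2g}$ orbitals. Each orbital hops only within its own plane, so the problem separates into square lattices. An electron can enter an Fe site only with spin opposite to the core. Thus ↓ electrons use Mo and regular Fe, while ↑ electrons use Mo and antisite Fe. The site energy is 0 on Fe and $\Delta$ on Mo. The hopping is $-t$ between adjacent Fe and Mo, $-t_M$ between adjacent Mo, and $-t'$ between diagonal Mo neighbors. Adjacent Fe ions have opposite cores and exchange no electrons. With $n_\uparrow$ itinerant ↑ electrons per f.u.,

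$$M_S=5(1-2x)+n_\uparrow-(1-n_\uparrow)=4-10x+2n_\uparrow .\tag{1}$$

The two ionic laws correspond to $n_\uparrow=x$ and $n_\uparrow=0$.

Let $N_\sigma(E)$ be the number of spin-$\sigma$ levels below $E$, per f.u. and per orbital, in the limit of a large periodic crystal. Levels are filled up to a total of 1/3, which fixes $E_F$. In the ordered crystal, the ↓ bands are the eigenvalues of a $2\times2$ matrix with diagonal entries 0 and $\Delta-4t'\cos k_x\cos k_y$ and off-diagonal entry $-tf_k$, where $f_k=2(\cos k_x+\cos k_y)$. The ↑ band starts at $E_g=\Delta-4|t'|$.

We write $\nu(E)$ for $N_\downarrow(E)$ in the ordered crystal and define $\mu$ by $\nu(\mu)=1/3$. We assume that this crystal is half-metallic, $\mu<E_g$, which is automatic for $t'=0$. Below $E_g$ only the lower ↓ band is present. Hence $\nu$ is continuous, at most 1 and strictly increasing at $\mu$, and $\mu<0$.

Two matrix facts will be used [12]. Deleting $d$ sites lowers the number of levels below $E$ by between 0 and $d$ (interlacing). Eliminating a positive definite block by a Schur complement preserves the number of negative eigenvalues. Now, deleting the antisite positions leaves the same matrices in the ordered and the disordered crystal. Therefore, for every arrangement and $E<E_g$,

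$$\nu-2x\le N_\downarrow\le\nu+x,\qquad 0\le N_\uparrow\le 2x .\tag{2}$$

In particular, $E_F\to\mu$ as $x\to0$.

We first consider random antisites, each site being wrongly occupied independently with probability $x$. Fix an order $s$. Suppose that, for some $0<\gamma<E_g-\mu$, no arrangement of at most $s$ antisites in an otherwise ordered plane has an ↑ level within $\gamma$ of $\mu$. We claim that, under this non-resonance condition,

$$M_S=4-10x+6\,(a_1x+a_2x^2+\dots+a_sx^s)+O(x^{s+1}),\tag{3}$$

where all the $a_j$ are integers.

To prove it, split the ↑ Hamiltonian $h$ of a plane into the antisites D and the regular Mo sites R. Since $h_{RR}\ge E_g$, the number of levels below $E<E_g$ equals the number of negative eigenvalues of

$$S(E)=h_{DD}-E-h_{DR}(h_{RR}-E)^{-1}h_{RD}.$$

Differentiation gives $dS/dE\le-1$. Put $\delta=\gamma/4$. For $|E-\mu|\le3\delta$ the series of $(h_{RR}-E)^{-1}$ in powers of $t'$ converges geometrically, uniformly in the arrangement, because $4|t'|<\Delta-E$. Keep $m$ terms, enough that the resulting matrix $S_m$ is within $\delta$ of $S$ in norm. Then, for $|E-\mu|\le2\delta$,

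$$S(E+\delta)\le S_m(E)\le S(E-\delta).\tag{4}$$

The elements of $S_m$ are sums over paths of at most $m+1$ hops. Group the antisites into clusters by linking any two within a distance $2(m+1)$. Then $S_m$ is block diagonal, and the block of a cluster C is the one it would have alone in an ordered plane. Let $n_C(E)$ be the number of levels below $E$ of that isolated cluster.

Apply Eq. (4) at $E=\mu\pm2\delta$, once to the whole plane and once to each cluster. It follows that, for $|E-\mu|\le\delta$, the level count of the plane lies between $\sum_Cn_C(\mu-3\delta)$ and $\sum_Cn_C(\mu+3\delta)$. For clusters of size $|C|\le s$, both terms equal $n_C(\mu)$ by hypothesis. For larger clusters, $n_C\le|C|$. A site in a larger cluster belongs to one of finitely many linked sets of $s+1$ antisites, which has probability $O(x^{s+1})$. Hence

$$N_\uparrow(E)=\sum_{|C|\le s}n_C(\mu)\,x^{|C|}(1-x)^{p_C}+O(x^{s+1}),\qquad|E-\mu|\le\delta .\tag{5}$$

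The sum runs over clusters up to translations of the ordered plane, and $p_C$ counts the other sites within linking distance of C. This polynomial has integer coefficients and does not depend on $E$. By Eq. (2), $E_F$ lies inside the window for small $x$. Multiplying by three orbitals and using Eq. (1) proves Eq. (3).

The method follows the concentration expansions of Lifshitz and Klopp [13], and the integer moment of a single defect in a half-metal is well known [14]. The point of Eq. (3) is that the disordered ↓ metal, which cannot be solved, drops out at every order.

The first coefficient is easily found. A lone Fe antisite is decoupled from its neighbors, as noted in Ref. [7], and its level $0>\mu$ is empty. For a lone Mo antisite, $S$ is the number

$$S(\mu)=\Delta-\mu-t_M^2\left\langle\frac{f_k^2}{\Delta-\mu-4t'\cos k_x\cos k_y}\right\rangle_k,\tag{6}$$

where the average runs over the square Brillouin zone. Thus **the initial slope is 10 if $S(\mu)>0$ and 4 if $S(\mu)<0$.** The only case left out is the exact resonance $S(\mu)=0$. A slope of 8 would need one ↑ electron per antisite pair, whereas the three equivalent orbitals bind none or three.

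Higher coefficients can be given explicitly for the nearest-neighbor model, $t'=0$ and $t_M=t=1$. For $E<\min(0,\Delta)$ define

$$\lambda=E(E-\Delta),\qquad r=\frac{-E}{\Delta-E}.$$

Eliminating all the B′ sites and multiplying by $-E$ shows that the ↑ levels below $E$ are as many as the eigenvalues above $\lambda$ of

$$K=\sum_{\beta\in B'}w_\beta\,|\beta\rangle\langle\beta| .\tag{7}$$

This matrix acts on the Mo antisites, and $|\beta\rangle$ is the sum of those adjacent to $\beta$. The weight $w_\beta$ is 1 if $\beta$ holds Fe and $r$ if it holds Mo.

Likewise, $\nu$ is the fraction of the zone where $f_k^2>\lambda$. Writing the square-lattice density of states [15] in terms of the arithmetic–geometric mean gives $\nu=(2/\pi)\int_y^1dv/\mathrm{AGM}(1,v)$, with $y=\sqrt\lambda/4$. Since $\sqrt v\le\mathrm{AGM}(1,v)\le(1+v)/2$,

$$\frac4\pi\ln\frac2{1+y}\le\nu\le\frac4\pi\left(1-\sqrt y\right).\tag{8}$$

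At $E=\mu$, therefore, $\lambda$ has a value $\lambda_F$ independent of $\Delta$, with $4.65<\lambda_F<4.76$, and $\Delta=\sqrt{\lambda_F}\,(r^{-1/2}-r^{1/2})$.

A lone Mo antisite has $K=4r$. Only three kinds of pair interact:

- two diagonal Mo antisites (two pairs per f.u. in a plane), with eigenvalues $6r$ and $2r$;
- two Mo antisites two sites apart (two pairs), with eigenvalues $5r$ and $3r$;
- adjacent Mo and Fe antisites (four pairs), with eigenvalue $1+3r$.

By Eq. (5), $a_2$ is the number of bound levels of a pair in excess of those of its members, summed over pairs. Comparing each eigenvalue with $\lambda_F$ gives the following table. The limits in $r$ are exact, and those in $\Delta$ are accurate to 0.05.

| $r$ at $E=\mu$ | $\Delta/t$ | $M_S$ up to $O(x^3)$ |
|---|---|---|
| below $\lambda_F/6$ | above 0.53 | $4-10x$ |
| $\lambda_F/6$ to $\lambda_F/5$ | 0.53 to 0.13 | $4-10x+12x^2$ |
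| $\lambda_F/5$ to $\lambda_F/4$ | 0.13 to −0.35 | $4-10x+24x^2$ |
| $\lambda_F/4$ to $(\lambda_F-1)/3$ | −0.35 to −0.46 | $4-4x-48x^2$ |
| $(\lambda_F-1)/3$ to $\lambda_F/3$ | −0.46 to −0.98 | $4-4x-24x^2$ |
| $\lambda_F/3$ to $\lambda_F/2$ | −0.98 to −1.91 | $4-4x-12x^2$ |
| above $\lambda_F/2$ | below −1.91 | $4-4x$ |

At $\Delta=0$, the value used in Ref. [10], we have $r=1$ and the Fe antisites drop out of $K$. The connected triples of Mo antisites are 16 chains and 4 triangles per f.u. A chain has eigenvalues $4$ and $4\pm\sqrt c$, with $c=2$, 5 or 8. A triangle has eigenvalues $3$ and $(9\pm\sqrt{33})/2$. Every triple thus binds exactly one level, as does every interacting pair. Subtracting the pairs contained in each triple gives $a_3=16(1-2)+4(1-3)=-24$, so that

$$M_S=4-10x+24x^2-144x^3+O(x^4)\qquad(\Delta=0).\tag{9}$$

The parameters of Refs. [6,7] place Fe above Mo, and read $\Delta=-2.5t$, $t'=0.1t$ in our convention. We take $t_M=t=1$. For $t'=0$ one has $1.24<\Delta-\mu<1.27$, and $t'$ moves $\mu$ by at most 0.4. Hence $0.84<\Delta-\mu<1.67$, and the crystal is half-metallic. As $\langle f_k^2\rangle=4$, Eq. (6) gives $S(\mu)<1.67-4/2.07<0$. For these parameters the total moment is therefore $4-4x+O(x^2)$.

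The departure from $4-8x$ persists at concentrations that are met in experiments. We show this in the nearest-neighbor model for both signs of $\Delta$.

For $\Delta=-2.5$, the dimension of $K$ gives $N_\uparrow\le x$. At $E=\Delta-2$ we have $\lambda=4r=9$, and $\nu<0.171$ by Eq. (8). For $x\le0.08$, Eq. (2) then gives $N_\uparrow+N_\downarrow\le\nu+2x<1/3$, so that $E_F>\Delta-2$. It also gives $E_F<\Delta$, since $\nu\to1$ there. Select the Mo antisites that have four Mo neighbors and no Mo antisite at the relative positions $(1,\pm1)$, $(2,0)$ and $(0,2)$. Their density is $x(1-x)^8$, and no two of them share a neighbor. The restriction of $K$ to them is $4r$ times the identity, which exceeds $\lambda$ for $E>\Delta-2$. By interlacing,

$$4-10x+6x(1-x)^8\le M_S\le4-4x\qquad(\Delta=-2.5t,\ x\le0.08).\tag{10}$$

The ratio $(4-M_S)/x$ stays between 4 and 7 throughout this range.

For $\Delta=+2.5$ take $E=-0.85$, where $\lambda=2.8475$, $r=0.2537$ and $\nu>0.434$. By Eq. (2), $E_F<E$ for $x\le0.05$. The weights $w_\beta$ have mean $\bar w=r+(1-r)x$ and variance $\sigma^2=(1-r)^2x(1-x)$. At most $\mathrm{Tr}(K-4\bar w)^2/(\lambda-4\bar w)^2$ eigenvalues of $K$ exceed $\lambda$. Each row of $K$ has a diagonal element with four weights, up to four elements with two weights and up to four with one. Averaging their squares gives

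$$\frac{n_\uparrow}{x}\le3\,\frac{4\sigma^2+x(20\bar w^2+12\sigma^2)}{(\lambda-4\bar w)^2}.$$

The right side increases with $x$ and is below 0.22 at $x=0.05$. Hence

$$4-10x\le M_S\le4-9.5x\qquad(\Delta=2.5t,\ x\le0.05).\tag{11}$$

We now return to general hoppings and allow any arrangement of the cations. Let $q$ be the fraction of nearest-neighbor bonds that are Fe–Fe or Mo–Mo. These like bonds are exactly those that join an antisite to a regular ion, so $q\le2x$. Random antisites have $q=2x(1-x)$, while compact domains of size $L$ have $q\sim x/L$. We claim that, whenever $E_F<E_g$,

$$\left|M_S-(4-8x)\right|\le408\,q\log_2(5x/q).\tag{12}$$

Thus **the slope tends to 8 as $q/x\to0$, whatever the shape of the domains.** The proof is a multiscale version of Courant's counting of eigenvalues in squares [16].

Fix $E<E_g$, a spin and a plane. Call a site active if it is an antisite (for ↑) or regular (for ↓). Let $F$ be the number of levels below $E$ minus $\nu/2$ per active site. In a plane without antisites, $F$ per site vanishes.

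Consider a square of side $\ell=2^j$ that is all regular or all antisite. Deleting its border, which has at most $4\ell$ sites, decouples its interior from the outside. If the square is inactive, the interior has no level below $E$. If it is active, the interior count lies between $\nu\ell^2/2-4\ell$ and $\nu\ell^2/2$. To see this, tile an ordered plane with copies of the square and delete their borders; the case $\ell=1$ is trivial. In either case the square contributes between $-4\ell$ and $4\ell$ to $F$, beyond the contribution of the outside. Switching it from one type to the other therefore changes $F$ by at most $8\ell$.

We now coarsen the plane. At stage $j$, each dyadic square of side $2^j$ is given the type that has the majority in it in the original arrangement, with ties counted as regular. Passing to the next stage switches at most three squares of side $\ell=2^j$ inside each parent of side $2\ell$. If any is switched, the parent originally held at least $\ell^2/2$ sites of each type.

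Such a parent contains $b\ge\sqrt2\,\ell$ like bonds. Indeed, if $b<2\ell$, it has a uniform row and a uniform column, and all its uniform lines are then of one type. The other type is confined to the crossings of non-uniform rows and columns, of which there are at most $b^2/4$. So $\ell^2/2\le b^2/4$. Each stage therefore changes $F$ by at most $24/\sqrt2<17$ per like bond.

If the plane has $A$ antisites, at most $2A/4^J$ antisite squares remain after $J$ stages. Switching them all changes $F$ by at most $16A/2^J$ and leaves an ordered plane. Per f.u. and per orbital there are $4q$ in-plane like bonds and $2x$ antisites. Choosing $J=\lceil\log_2(2x/q)\rceil$, we find that $F_\uparrow=N_\uparrow-x\nu$ and $F_\downarrow=N_\downarrow-(1-x)\nu$ obey

$$|F_\sigma|\le68Jq+32x\,2^{-J}\le68\,q\log_2(5x/q).$$

This bound also shows that $E_F\to\mu$ as $q\to0$, so the condition $E_F<E_g$ holds for small $q$. At the Fermi level $N_\uparrow+N_\downarrow=1/3$, and Eq. (1) becomes

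$$M_S-(4-8x)=6\left[(1-x)F_\uparrow-xF_\downarrow\right],\tag{13}$$

which proves Eq. (12). Its constant is far from optimal. Its dependence on $q$ is optimal up to the logarithm, because random antisites deviate from $4-8x$ by an amount of order $q$.

The limit of large $\Delta$, at fixed $\tau=t^2/\Delta$, allows us both to justify the spin state and to find the true size of the wall term. Here the electrons live on Fe. For arbitrary classical core directions their Hamiltonian has elements $-\tau G_{ij}C_{ij}$. In this expression $G_{ij}$ counts the Mo neighbors common to Fe ions $i$ and $j$ in the plane of the orbital, and $C_{ij}$ is the overlap of their spinors. Adjacent Fe ions are taken to interact only by antiferromagnetic superexchange.

The matrix $C$ is positive semidefinite with unit diagonal. Let $P$ project on the occupied levels, and let $\circ$ denote the entrywise product. The Schur product theorem [12], applied to $P$ and to $1-P$, shows that $P'=P\circ C^T$ satisfies $0\le P'\le1$, and clearly $\mathrm{Tr}P'=\mathrm{Tr}P$. The electronic energy is $-\tau\,\mathrm{Tr}P'G$, so it cannot be lower than the ground-state energy of $-\tau G$. Our spin state attains this bound, since $G$ connects only Fe ions of the same sublattice. It also makes all adjacent Fe ions antiparallel. In this limit it is therefore an exact ground state for every cation arrangement.

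In the same limit, take thick slabs bounded by parallel (001) antiphase walls. The $xy$ planes are perfectly ordered. For each of the other two orbitals, a slab of $W$ layers has one level for each eigenvalue $2\cos k+2\cos[\pi j/(W+1)]$ above $\sqrt{\lambda_F}$, with $j=1,\dots,W$. At given $k$, their number is the integer part of $(W+1)\theta/\pi$. Here $\cos\theta=\sqrt{\lambda_F}/2-\cos k$, and $|k|<k_0=\arccos(\sqrt{\lambda_F}/2-1)$.

Since $\theta$ is smooth and strictly monotonic in $|k|$, the fractional part averages to 1/2 as $W\to\infty$. Each column of the slab thus has $1/6-k_0/2\pi$ levels in excess of the bulk count. There are $3q$ columns per f.u. for each spin, so $F_\uparrow$ and $F_\downarrow$ both equal $q(1/3-k_0/\pi)+o(q)$. Equation (13) then gives

$$M_S=(1-2x)(4-\kappa q)+o(q),\qquad\kappa=6k_0/\pi-2=0.84\pm0.02 .\tag{14}$$

It should be noticed that the slope 10 is stable against on-site repulsion. Add to the Hamiltonian a term $V=\sum U_{\alpha\alpha'}n_\alpha n_{\alpha'}$, summed over the pairs of spin-orbitals on each site, with all $U_{\alpha\alpha'}\ge0$. Let $u$ be the largest coupling between two ↓ orbitals; the other couplings may be arbitrarily strong. Assume random antisites, and that no arrangement of at most $s$ of them has an ↑ level below $\mu+\gamma$.

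Let $\Psi$ be the ground state of $n$ electrons, all ↓, with energy $\mathcal E(n)$. Let $c_j^\dagger$ create the $n'>n$ one-electron ↓ states below $E$, and put $Z=\sum_j\|c_j^\dagger\Psi\|^2\ge n'-n$. Using the $c_j^\dagger\Psi$ as trial states for the full Hamiltonian $H$,

$$Z\,[\mathcal E(n+1)-\mathcal E(n)]\le\sum_j\langle\Psi|c_j[H,c_j^\dagger]|\Psi\rangle\le ZE+u\sqrt{2nZ}.$$

The last step combines the Cauchy–Schwarz inequality with $\sum_j\|[V,c_j^\dagger]\Psi\|^2\le2u^2n$. That sum only grows when extended to a complete basis, and in the site basis a site with $z$ electrons contributes at most $u^2(3-z)z^2\le2u^2z$.

Take $E=\mu+\delta/4$. By Eq. (2), for small $x$, $n'$ exceeds the total number of electrons by a fixed fraction. Hence, for $u$ below a threshold independent of $x$, all addition energies up to that number are below $\mu+\delta/2$. Dropping the repulsion terms that involve ↑ electrons can only lower the energy. Comparing a ground state that has $m'$ ↑ electrons with the best all-↓ state then shows that the $m'$ lowest ↑ levels have a mean of at most $\mu+\delta/2$. The spectrum is bounded below, so a fixed fraction of these levels lie under $\mu+\delta$. Equation (5) gives $n_\uparrow=O(x^{s+1})$, and $M_S=4-10x+O(x^{s+1})$ still holds.

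These results bear on how data should be read. For random antisites the two spin channels become equivalent at $x=1/2$, where $M_S=0$. Any such curve must bend and rejoin the line $4-8x$ there, and Eq. (9) shows that the bending can start early. A straight-line fit over a wide range therefore does not measure the initial slope. This is a plausible origin of the value 7.7 in Ref. [4], although we have not proved it. For the same reason, the fit of Ref. [2] cannot by itself identify the defects. The decisive measurement is $(4-M_S)/x$ at antisite concentrations of a few percent.

Two limitations remain. At finite $\Delta$ the spin state is an input, as it is in the ionic laws. Also, a strong repulsion between parallel spins could leave exactly one electron in an antisite triplet and so restore the slope 8 for point defects; we have not treated that regime.

In summary, in the band model of $Sr_2FeMoO_6$ the saturation magnetization is not a function of the antisite concentration alone. Dilute random antisites give $4-10x$ or $4-4x$, according to the sign of Eq. (6), with integer corrections at every non-resonant order. The law $4-8x$ is recovered when the antisites gather into antiphase domains, with the error bound of Eq. (12). Within this model, a slope of 8 at small $x$ is evidence of clustering, in agreement with the high short-range order seen by X-ray absorption [9].
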